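\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Provable advantage of adaptive memory cut-offs for key distribution based on quantum repeaters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare adaptive and static rules for discarding entangled states in a quantum repeater chain with channel loss and memory dephasing. For four segments, Rei{\ss} and van Loock found by deep reinforcement learning that adaptive rules raise the secret key rate by 2--38\% over the best uniform memory cut-off. They expected the gain to grow with the number of segments $n$. We first give explicit four-segment policies, specified by five integers, whose rates follow from an exact finite recursion. These exceed the learned policies at all five operating points where a gain was reported, and they improve on the uniform cut-off by 13--68\%. We then prove that the gain of the optimal policy over the best uniform cut-off grows exponentially with $n$. This holds for every success probability strictly between zero and one and every finite coherence time. It remains true if the cut-off is optimized separately for each $n$ and the benchmark alone is allowed to bin its raw key by quality. The same separation holds against global cut-offs.
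\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum key distribution (QKD) allows two parties to establish a key whose secrecy rests on quantum mechanics \cite{BB84}. In optical fibers its range is limited by photon loss. A quantum repeater divides the fiber into segments, generates entanglement in each of them, and joins the segments by entanglement swapping \cite{Briegel}. Since generation is probabilistic, successful segments must store their states until their neighbors are ready, and the stored states dephase.

The simplest remedy is a memory cut-off, which discards states that have become too old \cite{Collins,Rozpedek}. Usually one threshold is applied to all states. A controller could instead take the condition of the rest of the chain into account. The question is how much such adaptive control can gain.

Rei{\ss} and van Loock \cite{RvL} modeled this problem as a Markov decision process (MDP) and applied deep reinforcement learning (DRL) to four-segment repeaters. At five operating points their agents surpassed the best uniform cut-off, by 2\% to 38\%. The authors observed that the learned policies were not optimal, and they expected larger gains for longer chains. Later numerical studies of delivery times support this expectation for small chains \cite{Haldar,Chalkias}. Exact results on the noise in arbitrarily long chains are available without a cut-off and with a global one \cite{Goodenough}. To our knowledge, no separation between adaptive policies and the optimized uniform cut-off has been proved for long chains.

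In the present work we improve the result of Ref.~\cite{RvL} in two ways, within the same MDP and with the same figure of merit. For four segments, we give explicit policies whose key rates are 6--31\% above those of the learned policies. For $n$ segments, we prove that the optimal key rate exceeds that of every uniform cut-off by a factor $g^n$, with $g>1$, once $n$ is large. The theorem holds for all nontrivial hardware parameters, and no faster than exponential growth is possible.

The main obstacle is that the key rate of a long chain with a uniform cut-off is not known, and we do not compute it. We show that a long cut-off cannot improve the decay exponent of the key rate, whereas a simple local policy does. For a short cut-off, we construct a second policy that imitates it and then outperforms it exponentially.

Section~\ref{sec:model} describes the model and earlier approaches. Section~\ref{sec:four} treats four segments and Sec.~\ref{sec:long} treats long chains. We conclude in Sec.~\ref{sec:conclusion}. The appendices contain the details of the proofs and of the arithmetic. No simulation is used in this work.

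\section{Quantum repeater model}
\label{sec:model}

\subsection{Physical model and parameters}

We use the model of Ref.~\cite{RvL}. The nodes are $0,\dots,n$, and segment $i$ connects nodes $i-1$ and $i$. Each segment has one memory at either end. The parameters are:
\begin{itemize}
\item $L_0$: the segment length. One time step lasts $\tau_0=L_0/(2\times10^8\,\mathrm{m/s})$.
\item $p=1-q$: the probability that a generation attempt succeeds. In numerical examples, $p=e^{-L_0/22\,\mathrm{km}}$.
\item $\lambda=e^{-\tau_0/\tau_c}$: the factor by which the coherence of a stored pair decays in one step. Here $\tau_c$ is the coherence time of a pair.
\end{itemize}
Throughout, $0<p<1$ and $0<\lambda<1$. Swapping is deterministic and free of errors. As in Ref.~\cite{RvL}, the controller knows the state of the whole chain without delay.

\subsection{Markov decision process}
\label{sec:mdp}

We call a stored entangled pair a \emph{link}, and we say that it \emph{covers} the segments between its two nodes. Each link has an accumulated storage time $t$. The chain starts empty, and one step consists of the following operations (App.~A of Ref.~\cite{RvL}):
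\begin{enumerate}
\item Every \emph{free} segment, meaning one whose two memories are empty, generates an elementary link with probability $p$. We call this a \emph{firing}.
\item The storage time of every link, including the new ones, increases by one.
\item Swaps are performed. The storage times of the joined links add.
\item The policy discards any set of links.
\item A link between nodes $0$ and $n$, if present, is delivered and removed.
\end{enumerate}
All policies below swap as soon as possible. A policy may use private randomness and may switch off a segment for a step. In the MDP of Ref.~\cite{RvL}, switching off amounts to leaving a new elementary link unswapped and discarding it.

A delivered link contains one firing from each segment. Let $u_i$ be the step of that firing in segment $i$, and let $T=\max_i u_i$. A memory at node $i$ waits $|u_i-u_{i+1}|$ steps, and every waiting link occupies two memories. Hence (cf.\ Refs.~\cite{Kamin,Goodenough})
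\begin{align}
2t&=2n+\Delta+(T-u_1)+(T-u_n),\label{eq:age}\\
\Delta&=\sum_{i=1}^{n-1}|u_i-u_{i+1}|.\nonumber
\end{align}

\subsection{Quantum key distribution - secret key rate}

Let $y_H(t)$ be the expected number of links with storage time $t$ delivered in the first $H$ steps, divided by $H$. The raw rate is $Y_H=\sum_t y_H(t)\le1$. The asymptotic BB84 key rate per step \cite{Lo,RvL} is
\begin{equation}
R=\limsup_{H\to\infty}\,Y_H\,r\Big(\frac{1}{Y_H}\sum_t y_H(t)\lambda^t\Big).
\label{eq:R}
\end{equation}
With $h$ the binary entropy, the secret key fraction is
\begin{equation}
r(x)=1-h\Big(\frac{1-x}{2}\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}.
\end{equation}
The series shows that $r$ is convex and that
\begin{equation}
\frac{x^2}{2\ln 2}\le r(x)\le x^2\qquad(0\le x\le1).
\label{eq:rbounds}
\end{equation}
The parties could also sort their raw bits by $t$ and process each class separately, which is known as binning \cite{Goodenough}. We define
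\begin{align}
R_{\rm bin}&=\limsup_{H\to\infty}\sum_t y_H(t)\,r(\lambda^t),\\
Z&=\limsup_{H\to\infty}\sum_t y_H(t)\,\lambda^{2t}.
\end{align}
Convexity and Eq.~(\ref{eq:rbounds}) give $R\le R_{\rm bin}\le Z$. We write $R_n^*$ for the supremum of $R$ over all policies. We write $Z_n^*$ for the supremum of $\sum_t y_H(t)\lambda^{2t}$ over all policies and all finite $H$.

\subsection{Memory dephasing - cut-off strategies}

\subsubsection{Overview of existing approaches}

Markov chain methods give exact waiting times for short repeaters with cut-offs \cite{Shchukin}, and Ref.~\cite{Li} optimizes the cut-offs of nested schemes numerically. Exact key rates for up to eight segments were derived in Ref.~\cite{Kamin}. Goodenough, Coopmans, and Towsley \cite{Goodenough} obtained the moments of the fidelity and their exponential asymptotics in $n$, without a cut-off and with a global one. Their recursion over generation times underlies the transfer operator that we use below. Grimbergen \emph{et al.} \cite{Grimbergen} compared deterministic and probabilistic cut-offs for up to ten nodes.

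Among adaptive approaches, Ref.~\cite{Inesta} optimizes swapping by dynamic programming, and Ref.~\cite{Haldar} learns swapping and discarding jointly. Reference~\cite{Yau} develops policy gradients for nonlinear objectives such as the key rate. The closest recent work is that of Chalkias, Krzywda, and van Nieuwenburg \cite{Chalkias}. They compute the policies that minimize the delivery time for up to nine nodes. At a fixed cut-off they find a gain that increases with the number of nodes and comes mostly from discarding.

\subsubsection{Cut-off model and policies in this work}
\label{sec:static}

A \emph{uniform cut-off} $c\in\{0,1,\dots,\infty\}$ discards a link as soon as its age exceeds $c$, and makes no other discards. Our results cover every combination of the following conventions:
\begin{itemize}
\item The age is the accumulated storage time \cite{RvL}, or the number of steps for which the oldest constituent of the link has existed \cite{Inesta}.
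\item Segments covered by a longer link keep attempting generation (``overlapping'' operation \cite{RvL}), or they do not count as free \cite{Grimbergen}.
\item The end-to-end link is exempt from the cut-off, or it is subject to it.
\end{itemize}

A \emph{restart policy} attempts generation in all segments in parallel and discards only by clearing the whole chain. It clears the chain after each delivery and at any other steps of its choice. The global cut-off of Ref.~\cite{Goodenough} is an example. Uniform cut-offs and restart policies are the \emph{benchmark policies} of Sec.~\ref{sec:long}.

\section{Key distribution based on four-segment repeaters}
\label{sec:four}

\subsection{Threshold policies}

We describe the chain by a string of four bits that marks the covered segments. The incomplete nonempty patterns form five classes:
\begin{center}
\begin{tabular}{llcc}
\toprule
Class & Patterns & Links & Threshold\\
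\midrule
$U_1$ & 1000, 0100, 0010, 0001 & 1 & $c_1$\\
$U_2$ & 1100, 0110, 0011 & 1 & $c_2$\\
$V_2$ & 1010, 0101, 1001 & 2 & $c_2'$\\
$U_3$ & 1110, 0111 & 1 & $c_3$\\
$V_3$ & 1101, 1011 & 2 & $c_3'$\\
\bottomrule
\end{tabular}
\end{center}
Let $D$ be the total storage time of all links minus the number of covered segments. In each step, $D$ increases by the number of links kept from the preceding step. A delivered link has $t=4+D$.

Our policy clears the chain whenever $D$ exceeds the threshold of the current class, and also after each delivery. A link generated underneath another link is discarded at once. End-to-end links are always accepted, and no segment is switched off. The policy therefore uses only actions that were available to the agents of Ref.~\cite{RvL}.

\subsection{Exact key rate}

A cycle starts from the empty chain and ends when the chain is next empty. Consider a pattern of class $U_j$. Let $p^jU_j(D)$ be the probability that a cycle visits this pattern with the value $D$ and keeps it. Define $V_j(D)$ in the same way. Let $p^4f(D)$ be the probability that the cycle delivers a link with the value $D$. The first step gives
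\begin{gather*}
U_1(0)=q^3,\qquad U_2(0)=V_2(0)=q^2,\\
U_3(0)=V_3(0)=q,\qquad f(0)=1.
\end{gather*}

A transition from $j$ to $j'$ covered segments has probability $p^{j'-j}q^{4-j'}$. Counting the subpatterns of each pattern gives, for $D\ge1$,
\begin{equation}
\begin{aligned}
U_1(D)&=q^3\,\bar U_1,\\
U_2(D)&=q^2\,(2\bar U_1+\bar U_2),\\
V_2(D)&=q^2\,(2\bar U_1+\bar V_2),\\
U_3(D)&=q\,(3\bar U_1+2\bar U_2+\bar V_2+\bar U_3),\\
V_3(D)&=q\,(3\bar U_1+\bar U_2+2\bar V_2+\bar V_3),\\
f(D)&=4\bar U_1+3\bar U_2+3\bar V_2+2\bar U_3+2\bar V_3.
\end{aligned}
\label{eq:rec}
\end{equation}
Here $\bar U_j=U_j(D-1)$ and $\bar V_j=V_j(D-2)$. Each $U_j$ and $V_j$ is set to zero for negative $D$ and above its threshold. By induction, the recursion also shows that all patterns of a class have the same probability, as the notation assumes.

Every kept state adds one step to the cycle. The mean cycle length is therefore
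\begin{equation}
N=1+4p\,\Sigma_1+3p^2\,\Sigma_2+2p^3\,\Sigma_3,
\end{equation}
where $\Sigma_1=\sum_DU_1(D)$ and $\Sigma_j=\sum_D[U_j(D)+V_j(D)]$ for $j=2,3$. The cycles are independent and identically distributed. By the renewal-reward theorem, the key rate per second is
\begin{equation}
\frac{R}{\tau_0}=\frac{p^4F_0}{N\tau_0}\;r\Big(\lambda^4\frac{F_1}{F_0}\Big),
\label{eq:four}
\end{equation}
with $F_0=\sum_Df(D)$ and $F_1=\sum_Df(D)\lambda^D$.

\subsection{Results}

\begin{table*}[t]
\begin{tabular}{ccccccc}
\toprule
 & & & \multicolumn{2}{c}{Key rate ($\mathrm{s}^{-1}$)} & \multicolumn{2}{c}{Ratio to best uniform cut-off}\\
$L_0$ (km) & $\tau_c$ (ms) & $(c_1,c_2,c_2',c_3,c_3')$ & DRL \cite{RvL} & Eq.~(\ref{eq:four}) & DRL \cite{RvL} & This work\\
\midrule
20 & 1 & $(0,2,0,4,3)$ & $350\pm8$ & $370.0$ & 1.068 & 1.13\\
35 & 1 & $(0,2,1,4,3)$ & $15.1\pm0.7$ & $16.79$ & 1.31 & 1.46\\
50 & 1 & $(1,3,2,5,4)$ & $0.51\pm0.01$ & $0.621$ & 1.382 & 1.68\\
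50 & 10 & $(4,13,11,25,24)$ & $50.3\pm0.8$ & $55.4$ & 1.024 & 1.13\\
50.6569 & 1.45271 & $(1,4,3,7,6)$ & $1.43\pm0.04$ & $1.878$ & 1.218 & 1.60\\
\bottomrule
\end{tabular}
\caption{\label{tab:main}Four-segment key rates. The last column uses the cut-off rates implied by Table~II of Ref.~\cite{RvL} and inherits their uncertainty. The last row corresponds to $p=0.1$ and $\lambda=0.84$. Its length is printed as 52.6569~km in that table and as 50.6569~km elsewhere in Ref.~\cite{RvL}.}
\end{table*}

Table~\ref{tab:main} evaluates Eq.~(\ref{eq:four}) at the five operating points where the agents of Ref.~\cite{RvL} surpassed the uniform cut-off. The threshold policies are better at all five, each time by more than twice the quoted uncertainty. The largest gain over the uniform cut-off rises from 38\% to 68\%, and the smallest from 2\% to 13\%.

The thresholds were chosen by hand, and we do not claim that these policies are optimal. Appendix~\ref{app:numbers} lists the intermediate sums and checks our conventions against Ref.~\cite{RvL}.

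\section{Adaptive policies for long repeater chains}
\label{sec:long}

We now fix $p$ and $\lambda$ and let $n$ grow. The symbol $C$ denotes positive constants that may change from line to line. They depend on $p$, $\lambda$, and the auxiliary parameters of each statement, but not on $n$ or $c$.

\subsection{Reduction to an additive reward}

The key rate is not additive over deliveries, which was the main difficulty for learning in Ref.~\cite{RvL}. On an exponential scale it can be replaced by the additive quantity $Z$.

\begin{lemma}\label{lem:additive}
$R_n^*\ge Z_n^*/(Cn)$.
\end{lemma}

\emph{Proof.} A single step gives $Z_n^*\ge(p\lambda^2)^n$. Choose a policy and an $H$ that attain at least $3Z_n^*/4$. Choose an integer $\kappa$ with $\lambda^{2\kappa}\le p\lambda^2/4$. The terms with $t>\kappa n$ contribute at most $\lambda^{2\kappa n}\le Z_n^*/4$. Hence some $t\le\kappa n$ has $y_H(t)\lambda^{2t}\ge Z_n^*/(2\kappa n)$.

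Repeat the policy with period $H$, clearing the chain after each period, and discard all end-to-end links with a different storage time. By Eq.~(\ref{eq:rbounds}), this gives $R=y_H(t)\,r(\lambda^t)\ge Z_n^*/(4\kappa n\ln2)$. \hfill$\square$

\subsection{Long cut-offs and restart policies}

Let $m(u)=(pq^{u-1})^{1/2}$ for $u\ge1$, and consider the matrix
\begin{equation}
\Gamma(u,v)=m(u)\,\lambda^{|u-v|}\,m(v).
\label{eq:Gamma}
\end{equation}
It is positive semidefinite with unit trace. We denote its largest eigenvalue by $\omega$. This number is the decay factor per segment of $\E[\lambda^\Delta]$ for independent geometric generation times, the quantity studied in Ref.~\cite{Goodenough}.

\begin{lemma}\label{lem:long}
Every restart policy has $Z\le\lambda^{2n}\omega^{n-1}$. For every $\delta>0$ there is a $c_0$, independent of $n$, such that every uniform cut-off $c\ge c_0$ has
\begin{equation}
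Z\le C\,(\lambda^2\omega e^{\delta})^n .
\end{equation}
\end{lemma}

The proof is given in App.~\ref{app:long}. It associates with each delivered link a curve in space and time that separates it from all earlier links. Above this curve the generation times are independent and geometric. Discarding can help only by providing many such curves. Two curves can separate and rejoin only if a whole link is created and discarded between them, and a long cut-off makes this impossible on short scales.

\subsection{A local policy with a better exponent}
\label{sec:local}

The \emph{local policy} has one parameter $k$. Every even segment $i<n$ discards its elementary link if that link has been stored for $k$ steps without being swapped. No other link is discarded. Covered segments are switched off until the next delivery. The discarding decisions involve only a segment and its two neighbors.

\begin{lemma}\label{lem:local}
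There is an $\omega_1>\omega$ such that $Z_n^*\ge C(\lambda^2\omega_1)^n$. The bound is attained by the local policy, run for a fixed number of steps, for any $k$ with $\lambda^{2k}<p$.
\end{lemma}

The proof is given in App.~\ref{app:local}. Replacing a sufficiently old isolated link is beneficial whatever its neighbors do afterwards. This improves the transfer matrix entry by entry. A long uniform cut-off does not make these replacements, because it treats short and long links alike. That short links should be discarded earlier was already visible in the learned policies of Ref.~\cite{RvL}.

\subsection{Short cut-offs}

\begin{lemma}\label{lem:short}
For every integer $w\ge0$ there is a $\delta'>0$ such that every uniform cut-off $c\le w$ has $Z\le Ce^{-\delta' n}Z_n^*$.
\end{lemma}

The proof is given in App.~\ref{app:short}. With a short cut-off, all constituents of a delivered link are generated within $w+1$ steps. There is then a step in which a finite fraction of the segments succeed together and after which only a much smaller fraction remain. A policy that grants these segments one additional attempt gains a constant factor for each of them.

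\subsection{Results}

\subsubsection{Exponential advantage}

\begin{theorem}\label{thm:main}
For all $p,\lambda\in(0,1)$ there are $g>1$ and $n_0$ such that, for every $n\ge n_0$ and every benchmark policy $\pi$ of Sec.~\ref{sec:static},
\begin{equation}
R_n^*\;\ge\;g^n\,R_{\rm bin}(\pi)\;\ge\;g^n\,R(\pi).
\end{equation}
\end{theorem}

\emph{Proof.} Take $\omega_1$ from Lemma~\ref{lem:local} and choose $\delta>0$ with $\omega e^\delta<\omega_1$. Take $c_0$ from Lemma~\ref{lem:long}. For restart policies and for cut-offs $c\ge c_0$, these two lemmas give
\[
Z(\pi)\le C\,(\omega e^\delta/\omega_1)^n\,Z_n^* .
\]
For $c<c_0$, Lemma~\ref{lem:short} with $w=c_0$ gives $Z(\pi)\le Ce^{-\delta'n}Z_n^*$. Now use $R_{\rm bin}\le Z$ and Lemma~\ref{lem:additive}. The claim follows for any $g$ with $1<g<\min\{\omega_1e^{-\delta}/\omega,\,e^{\delta'}\}$. \hfill$\square$

The constants do not depend on the benchmark policy, so the cut-off may be optimized for each $n$. The adaptive side is evaluated with Eq.~(\ref{eq:R}), without binning. The advantage also cannot be explained by rejecting poor end-to-end links, since such a rejection never increases $R_{\rm bin}(\pi)$.

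Exponential growth is the correct order. Every delivered link has $t\ge n$, so $R_n^*\le\lambda^{2n}$. The cut-off $c=0$, with the end-to-end link exempt, achieves $p^nr(\lambda^n)$. The gain over the best uniform cut-off is therefore at most $2\ln2\cdot p^{-n}$.

\subsubsection{Size of the effect for good memories}

The constant $g$ produced by our proof is very close to one, mainly because $c_0$ is large. An explicit comparison is possible with restart policies and with cut-offs that tend to infinity with $n$. The latter include the case without a cut-off. They also include every useful cut-off on the accumulated storage time that applies to the end-to-end link, since such a cut-off must be at least $n$.

For a family of policies, let $\chi=\liminf_{n}(-\ln R)/n$ be the decay constant, and put $\gamma=\tau_0/\tau_c$. Appendix~\ref{app:good} shows that
\begin{align}
\chi_{\rm benchmark}&\ge\gamma\,(2+d_0)-o(\gamma)\qquad(\gamma\to0),\label{eq:chi0}\\
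\chi_{\rm local}&\le\gamma\,(2+d_1).\label{eq:chi1}
\end{align}
Here $d_0=2q/(1-q^2)$, and $d_1$ is given in Eq.~(\ref{eq:d1}). For $p\to0$ and $k=\lceil1/(2p)\rceil$,
\begin{equation}
\frac{2+d_1}{2+d_0}\;\longrightarrow\;1-\frac{1}{6e-2}\approx0.93 .
\label{eq:seven}
\end{equation}
For good memories and lossy segments, the local policy thus lowers the decay constant by about 7\% or more. It does so without rejecting any end-to-end link.

\subsection{Future work}

We have not determined the optimal decay constant or the best value of $g$. The theorem does not cover probabilistic cut-offs \cite{Grimbergen} or cut-offs that depend on the length of a link. Its policies may switch off segments and reject end-to-end links. Both actions belong to the MDP of Ref.~\cite{RvL}, but they were not given to the agents trained there. Communication delays, probabilistic swapping, and depolarizing noise also remain to be included.

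\section{Conclusion}
\label{sec:conclusion}

We have studied adaptive memory control in a repeater chain with loss and dephasing. For four segments, five thresholds suffice to exceed the policies found by DRL at every operating point where those had shown a gain, and the resulting rates are given by an exact recursion. For long chains, the optimal policy outperforms every uniform cut-off and every restart policy by a factor that is exponential in the number of segments. This proves, for all nontrivial hardware parameters, that the advantage of adaptive control grows with the size of the repeater, as Rei{\ss} and van Loock expected.

\appendix

\section{Evaluation of the four-segment rates}
\label{app:numbers}

Table~\ref{tab:sums} lists the sums obtained from Eq.~(\ref{eq:rec}). Summing the last line of that recursion gives $F_0=1+4\Sigma_1+3\Sigma_2+2\Sigma_3$, which can be used as a check.

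\begin{table*}[t]
\begin{tabular}{cccccccccc}
\toprule
$L_0$ (km) & $\tau_c$ (ms) & $p$ & $\lambda$ & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & $F_0$ & $F_1$ & $N$\\
\midrule
20 & 1 & 0.402890 & 0.904837 & 0.21289 & 1.0915 & 6.9291 & 18.984 & 14.753 & 2.7809\\
35 & 1 & 0.203740 & 0.839457 & 0.50485 & 3.6112 & 25.115 & 64.084 & 37.209 & 2.2860\\
50 & 1 & 0.103031 & 0.778801 & 1.24245 & 10.202 & 83.467 & 203.51 & 76.059 & 2.0195\\
50 & 10 & 0.103031 & 0.975310 & 2.08525 & 34.114 & 781.26 & 1674.2 & 1220.3 & 4.6547\\
50.6569 & 1.45271 & 0.1 & 0.84 & 1.26044 & 12.904 & 138.96 & 322.67 & 135.94 & 2.1692\\
\bottomrule
\end{tabular}
\caption{\label{tab:sums}Intermediate values for Table~\ref{tab:main}.}
\end{table*}

To check that our conventions match those of Ref.~\cite{RvL}, consider overlapping operation without a cut-off at $p=0.1$ and $\lambda=0.84$. After a delivery, the chain is either empty or holds one elementary link in an inner segment. First-step analysis over the patterns gives the following values for these two starting points:
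\begin{itemize}
\item The mean delivery times are $20.273$ and $17.901$ steps.
\item The probabilities of leaving an inner link behind are $0.2498$ and $0.3330$. The second starting point therefore has stationary weight $0.2725$.
\item The means of $\lambda^D$ are $0.09294$ and $0.09638\,p/(1-q\lambda)$. The last factor accounts for the age of the link left behind.
\end{itemize}
The resulting key rate is $0.221\,\mathrm{s}^{-1}$. Table~II of Ref.~\cite{RvL} implies $1.43/6.45=0.222\,\mathrm{s}^{-1}$.

\section{Proof of Lemma~\ref{lem:long}}
\label{app:long}

We assign to every segment $i$ and step $u\ge1$ an independent \emph{mark} with probability $p$. A segment fires when it is free and has a mark.

\subsection{Prescribed starting times}

Fix integers $s=(s_1,\dots,s_n)$. Let $u_i=s_i+G_i$, where the $G_i$ are independent with $P(G_i=j)=pq^{j-1}$ for $j\ge1$. Put $\Phi(s)=\E[\lambda^\Delta]$. We claim that
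\begin{equation}
\Phi(s)\le\omega^{n-1}.
\label{eq:Phi1}
\end{equation}

On $\ell^2(\mathbb Z)$, the kernel $K(u,v)=\lambda^{|u-v|}$ is bounded and positive, since its Fourier transform is $(1-\lambda^2)/|1-\lambda e^{i\theta}|^2$. Let $m_a$ be the unit vector $m_a(u)=m(u-a)$, with $m(u)=0$ for $u\le0$. Let $M_a$ denote multiplication by $m_a$. Then
\[
\Phi(s)=\big\langle m_{s_1},(M_{s_1}KM_{s_2})\cdots(M_{s_{n-1}}KM_{s_n})\,m_{s_n}\big\rangle .
\]
Translation invariance gives $\|K^{1/2}M_a\|^2=\|M_aKM_a\|=\omega$ for every $a$. Each bracket therefore has norm at most $\omega$, which proves Eq.~(\ref{eq:Phi1}).

Under a restart policy, each run starts from the empty chain and delivers at most one link. This link consists of the first marks after the start of the run. At most $H$ runs start in $H$ steps. Equations~(\ref{eq:age}) and (\ref{eq:Phi1}) thus give $Z\le\lambda^{2n}\omega^{n-1}$, which is the first claim of the lemma.

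We also need a bound that decays with the length
\[
\Lambda(s)=\sum_{i=1}^{n-1}\big(1+|s_i-s_{i+1}|\big).
\]
Choose $\beta>0$ with $e^{-\beta}\ge\lambda$ and $qe^{2\beta}<1$. The triangle inequality gives $\Delta\ge\Lambda(s)-n-2\sum_iG_i$. Hence $\Phi(s)\le B^ne^{-\beta\Lambda(s)}$, where $B=e^\beta\,\E[e^{2\beta G_1}]<\infty$. We take the geometric mean of this bound and Eq.~(\ref{eq:Phi1}), with weights $\theta$ and $1-\theta$. For $\theta>0$ so small that $(B/\omega)^\theta\le e^\delta$, and with $\eta=\theta\beta$, we obtain
\begin{equation}
\Phi(s)\le\omega^{-1}(\omega e^\delta)^n\,e^{-\eta\Lambda(s)}.
\label{eq:Phi2}
\end{equation}

\subsection{Cuts}

Now consider a uniform cut-off. A link \emph{obstructs} segment $i$ in a given step if, after the generation phase, it occupies a memory at node $i-1$ or node $i$. In non-overlapping operation, a link also obstructs the segments it covers.

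A mark or firing of segment $i$ in step $u$ lies \emph{below} $s$ if $u\le s_i$, and \emph{above} $s$ otherwise. The \emph{truncated process} is obtained by deleting all marks above $s$. We call $s$ a \emph{cut} if, for every $i$, $s_i$ is the last step in which segment $i$ is obstructed in the truncated process. Here $s_i=0$ means that it is never obstructed. Whether $s$ is a cut depends only on the marks below $s$.

\emph{Claim 1. If $s$ is a cut, the firings below $s$ and their links evolve identically in the true and truncated processes. They are never swapped with firings above $s$.}

We use induction on the step. For $u\le s_i$, whether segment $i$ is free in step $u$ depends only on links containing earlier firings of that segment. All these firings lie below $s$. A firing of segment $i$ above $s$ occupies memories at nodes $i-1$ and $i$ only after step $s_i$. By then no link from below $s$ has a memory at those nodes, so no mixed swap occurs. Finally, the discarding of a link depends only on its own history. This proves the claim.

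\emph{Claim 2. For every delivered link there is a cut $s$ such that each $u_i$ is the first mark of segment $i$ after step $s_i$.}

Call a firing of segment $i$ \emph{lower} if it occurs before $u_i$, and \emph{upper} if it occurs after $u_i$. At an inner node $i$, every memory filled by a lower firing is emptied before step $\min(u_i,u_{i+1})$. To see this, suppose $u_i\le u_{i+1}$. The statement holds for the memory of segment $i$, because that segment is free in step $u_i$. A lower firing of segment $i+1$ must leave node $i$ before step $u_{i+1}$. If it were present in a step from $u_i$ to $u_{i+1}-1$, it would be swapped with the firing at $u_i$. That is impossible, since this firing is swapped with the one at $u_{i+1}$. The other ordering is symmetric.

It follows that lower firings are swapped only with lower firings. Let $s_i$ be the last step in which a link of lower firings obstructs segment $i$, or zero if there is none. The preceding paragraph, together with the fact that segment $i$ is free in step $u_i$, gives $s_i<u_i$. Every firing obstructs its own segment, so the firings below $s$ are exactly the lower ones. Segment $i$ is free in the steps $s_i+1,\dots,u_i$, and therefore $u_i$ is its first mark after $s_i$. The lower firings never meet other firings at a node. The induction of Claim~1 then shows that deleting the marks above $s$ does not change their evolution. Hence $s$ is a cut.

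\subsection{Counting cuts}

Choose an integer $L$ such that
\begin{equation}
\sum_{\ell>L}\ell(2\ell+1)^2e^{-\eta\ell}\le\frac12,
\label{eq:L}
\end{equation}
and assume $c\ge c_0=2L^2$. The following is a contour counting argument of the Peierls type. It holds for every configuration of marks.

\emph{Claim 3. Let $s$ and $s'$ be cuts with $s_a=s'_a$ and $s_b=s'_b$, where $0\le b-a\le L$. Suppose that all $s_i$ and $s'_i$ with $a\le i\le b$ lie within $L$ of $s_a$. Then $s_i=s'_i$ for all $a\le i\le b$.}

Suppose that a firing of a segment between $a$ and $b$ lies below $s$ and above $s'$. By Claim~1, it belongs to a link that is eventually removed and whose firings all lie below $s$ and above $s'$. Segments $a$ and $b$ have no such firings. The link therefore lies strictly between them and must have been discarded.

This link has at most $L$ firings, all after step $s_a-L$. It is discarded by step $s_a+L$, since it obstructs its own end segments. Its storage time is thus at most $2L^2\le c$, and its age is no larger under either convention. This contradicts its being discarded.

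The same argument applies with $s$ and $s'$ exchanged. The two cuts hence have the same firings below them in the segments $a,\dots,b$. For $a<i<b$, these firings and their evolution determine the last obstruction of segment $i$. This proves the claim.

\emph{Claim 4. For every $\sigma$, the cuts with $s_1=\sigma$ satisfy}
\begin{equation}
\sum_s e^{-\eta\Lambda(s)}\le2(2L+1).
\label{eq:count}
\end{equation}

Write $\Lambda_{a,b}=\sum_{i=a}^{b-1}(1+|s_i-s_{i+1}|)$. We encode a cut as follows, starting from $a=1$. Let $b\ge a$ be the largest index with $\Lambda_{a,b}\le L$. If $b=n$, record $s_n-s_a$ and stop. Otherwise record $\ell=\Lambda_{a,b+1}>L$ and the triple
\[
(b-a,\;s_b-s_a,\;s_{b+1}-s_b),
\]
and continue from $a=b+1$.

By Claim~3, the records determine the cut. For a given $\ell$ there are at most $\ell(2\ell+1)^2$ triples. The last record has at most $2L+1$ values, and $\Lambda(s)$ is at least the sum of the recorded $\ell$. By Eq.~(\ref{eq:L}), the cuts with $j$ triples contribute at most $(2L+1)2^{-j}$. Summing over $j\ge0$ proves the claim.

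\subsection{Completion of the proof}

By Claim~2, each link delivered in the first $H$ steps has a cut with $0\le s_1<H$, and this cut determines its firings. The event that $s$ is a cut is independent of the marks above $s$. With Eq.~(\ref{eq:age}), we obtain
\[
H\sum_ty_H(t)\lambda^{2t}\le\lambda^{2n}\sum_{s:\,s_1<H}P(s\text{ is a cut})\,\Phi(s).
\]
Equations~(\ref{eq:Phi2}) and (\ref{eq:count}) bound the right-hand side by
\[
2H(2L+1)\,\omega^{-1}(\lambda^2\omega e^\delta)^n .
\]
Dividing by $H$ completes the proof. \hfill$\square$

\section{Proof of Lemma~\ref{lem:local}}
\label{app:local}

Under the local policy, the generation times of the odd segments are independent and geometric. Given these times, the even segments are independent of one another.

Consider an even segment whose neighbors fire in steps $a$ and $b$. Put $\sigma=\min(a,b)$ and $W(u)=\lambda^{|u-a|+|u-b|}$. A link that this segment generates in step $u$ is discarded exactly when $u+k\le\sigma$. In that case the segment is free again in step $u+k$.

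Let $E(u)$ be the expectation of $W$ at the retained firing, given that the segment is free in step $u$. Let $E_0(u)$ be the same quantity without discarding. For $u+k>\sigma$ the two coincide. For $u+k\le\sigma$,
\begin{align*}
E(u)&=qE(u+1)+pE(u+k),\\
E_0(u)&=qE_0(u+1)+pW(u).
\end{align*}
Assume that $E\ge E_0$ at all steps later than $u$. Since $\lambda^{2k}<p$,
\[
E(u+k)\ge E_0(u+k)\ge pW(u+k)=p\lambda^{-2k}W(u)>W(u).
\]
Downward induction gives $E(u)>E_0(u)$ whenever $u+k\le\sigma$.

Write $Q(a,b)=E(1)$ and $Q_0(a,b)=E_0(1)$, and define the symmetric matrix $\Gamma_1(a,b)=m(a)Q(a,b)m(b)$. By Eq.~(\ref{eq:Gamma}), $\Gamma^2(a,b)=m(a)Q_0(a,b)m(b)$. Thus $\Gamma_1\ge\Gamma^2$ entrywise, with strict inequality for $\min(a,b)>k$.

The operator $\Gamma$ is compact and has positive entries. It therefore has a strictly positive unit eigenvector $\phi$ with eigenvalue $\omega$. It follows that $\langle\phi,\Gamma_1\phi\rangle>\omega^2$.

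Let $\Gamma_1^{(H)}$ be the finite matrix that counts only those outcomes in which $a$, $b$, and the retained firing are all at most $H$. By monotone convergence, we can fix $H$ such that its largest eigenvalue $\omega_1^2$ exceeds $\omega^2$. Let $\psi$ be a corresponding nonnegative unit eigenvector. On $\{1,\dots,H\}$ we have $m\ge m(H)\psi$. For $n=2j+1$ this gives
\[
\E\big[\lambda^\Delta;\,T\le H\big]=\big\langle m,(\Gamma_1^{(H)})^jm\big\rangle\ge m(H)^2\,\omega_1^{n-1}.
\]
For even $n$, we additionally require the last segment to fire in step $1$. This costs a factor of at least $p\lambda^H$. The two boundary terms in Eq.~(\ref{eq:age}) cost a factor of at least $\lambda^{2H}$. Since $H$ does not depend on $n$, running the policy for $H$ steps shows that $Z_n^*\ge C(\lambda^2\omega_1)^n$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:short}}
\label{app:short}

Put $\mu=\lambda^2$ and fix a step $T$. Let $z$ be the expectation of $\mu^t$ on the event that the cut-off policy delivers a link in step $T$. It suffices to bound $z$ uniformly in $T$. All parts of such a link survived step $T-1$, so $T-w\le u_i\le T$ for every $i$.

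\subsection{Choice of a step}

Set $\eta_w=1/2$. For $j=w,\dots,1$, choose $0<\eta_{j-1}\le\eta_j/2$ so small that
\begin{equation}
2^{h(2\eta_{j-1})}\,p^{-2\eta_{j-1}}\le(1+q\mu)^{\eta_j/2}.
\label{eq:eta}
\end{equation}
These numbers sum to less than one. For each delivered link there is hence a smallest $j$ such that at least $\eta_jn$ segments have $u_i=T-j$.

Let $S=\{i:u_i>T-j\}$. This set is empty if $j=0$, and otherwise $|S|\le2\eta_{j-1}n$. We decompose $z=\sum_{j,S}z_{j,S}$ accordingly. Fix a pair $(j,S)$ with $z_{j,S}>0$, and put $T'=T-j$ and $T_0=\max(T-w,1)$.

\subsection{Imitating the cut-off policy}

We construct a new policy that starts from the empty chain. It first samples the steps $1,\dots,T_0-1$ of the cut-off process with private randomness, which takes no physical time. It then continues this virtual process through the steps $T_0,\dots,T'-1$ on the real chain.

A real segment is switched on exactly when it is free in the virtual process, and its outcome is used as the virtual outcome. A real link is discarded when its virtual counterpart is removed or is joined to a link containing a firing from before $T_0$. By induction on the step, the real chain holds exactly those virtual links whose firings all occurred from $T_0$ on.

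At the end of step $T'-1$, the policy discards every link that covers a segment of $S$. It then discards every link nested inside a remaining one. Let $\mathcal L$ be the set of links left. Let $t_{\mathcal L}$ be their total storage time plus their number. Let $J$ be the set of segments that are neither in $S$ nor covered by $\mathcal L$.

On the event counted by $z_{j,S}$, the set $\mathcal L$ consists exactly of the existing parts of the link that the virtual process will deliver. To verify this, we use the lower and upper firings defined in App.~\ref{app:long}. There are three kinds of links at the end of step $T'-1$:
\begin{itemize}
\item A link of lower firings prevents its end segment $i$ from firing in step $T'$. Hence $u_i>T'$, and the link covers a segment of $S$.
\item A part of the link to be delivered is real and covers no segment of $S$.
\item A link of upper firings is nested inside such a part. Indeed, a segment can fire again only after its firing at $u_i$ has been swapped at both ends.
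\end{itemize}
On this event we therefore have $J=\{i:u_i=T'\}$ and $|J|\ge\eta_jn$. We also have $t\ge t_{\mathcal L}+|J|+|S|$, and all segments of $J$ have marks in step $T'$. These marks are independent of the earlier steps, so
\begin{equation}
z_{j,S}\le\E\Big[\mu^{t_{\mathcal L}+|J|+|S|}\,p^{|J|};\ |J|\ge\eta_jn\Big].
\label{eq:zjS}
\end{equation}

\subsection{One additional attempt}

The new policy now runs two more steps without discarding, with only the uncovered segments switched on. Suppose that $\ell$ specified segments of $J$ fire in the second step, and all other segments of $J\cup S$ in the first. This has probability $p^{|J|+|S|}q^\ell$. At most $\ell+1$ links are kept between the two steps, so the delivered link has
\[
t\le t_{\mathcal L}+|J|+|S|+\ell+1 .
\]
Summing over all subsets of $J$, the conditional expectation of $\mu^t$ is at least
\[
\mu^{t_{\mathcal L}+|J|+|S|+1}\,p^{|J|+|S|}\,(1+q\mu)^{|J|}.
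\]
The new policy uses at most $w+2$ physical steps. Comparison with Eq.~(\ref{eq:zjS}) gives
\[
(w+2)\,Z_n^*\ge\mu\,p^{|S|}\,(1+q\mu)^{\eta_jn}\,z_{j,S}.
\]
For $j\ge1$ there are at most $2^{h(2\eta_{j-1})n}$ possible sets $S$, and for $j=0$ there is one. Using Eq.~(\ref{eq:eta}) and summing over $j$, we find
\[
z\le(w+1)(w+2)\,\mu^{-1}(1+q\mu)^{-\eta_0n/2}\,Z_n^* .
\]
This proves the lemma with $\delta'=\frac12\eta_0\ln(1+q\mu)$. \hfill$\square$

\section{Decay constants for good memories}
\label{app:good}

Let $a$ and $b$ be independent geometric generation times. Then $\E|a-b|=d_0$, and
\[
\omega^2\le\operatorname{tr}\Gamma^2=\E\big[\lambda^{2|a-b|}\big]=1-2\gamma d_0+o(\gamma).
\]
If the cut-off tends to infinity with $n$, Lemma~\ref{lem:long} applies with arbitrarily small $\delta$. For these cut-offs and for restart policies we obtain $\chi\ge-\ln(\lambda^2\omega)$, which gives Eq.~(\ref{eq:chi0}).

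For the local policy, let $u$ be the retained firing of an even segment whose neighbors fire at $a$ and $b$. Define $2d_1=\E[|u-a|+|u-b|]$. The retained firing occurs no later than the first mark from step $\min(a,b)$ on, so $\E T=O(\log n)$. Equation~(\ref{eq:age}) then gives $\E t=n(1+d_1/2)+O(\log n)$. By Jensen's inequality and Eq.~(\ref{eq:rbounds}),
\[
R\ge\frac{\lambda^{2\E t}}{2\ln2\;\E T},
\]
which proves Eq.~(\ref{eq:chi1}).

It remains to compute $d_1$. With $\sigma=\min(a,b)$,
\[
|u-a|+|u-b|=|a-b|+2(\sigma-u)_++2\big(u-\max(a,b)\big)_+ .
\]
The variable $\sigma$ is geometric with failure probability $q^2$ and is independent of $|a-b|$. Let $P_0$ be the probability that the even segment is free in step $\sigma$. Since $P(\sigma=v+j)=q^{2j}P(\sigma=v)$, we have $P(u=\sigma-j)=pq^{2j}P_0$ for $1\le j<k$. Normalization gives
\[
P_0^{-1}=1+p\sum_{j=1}^{k-1}q^{2j}.
\]
Given that the segment is free in step $\sigma$, the mean of $(u-\max(a,b))_+$ is
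\[
\frac{\E\big[q^{|a-b|+1}\big]}{p}=\frac{q(1+q^2)}{p(1+q)^2}.
\]
Altogether,
\begin{equation}
d_1=\frac{d_0}{2}+P_0\bigg[p\sum_{j=1}^{k-1}jq^{2j}+\frac{q(1+q^2)}{p(1+q)^2}\bigg].
\label{eq:d1}
\end{equation}
For $p\to0$ and $kp\to1/2$, we have $pd_0\to1$ and $P_0\to2/(3-e^{-1})$. The square bracket, multiplied by $p$, tends to $(3-2e^{-1})/4$. Hence $pd_1\to1-1/(6e-2)$, which is Eq.~(\ref{eq:seven}).

\end{document}
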